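\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\title[A short proof of increasing stability]{A short proof of increasing stability for the inverse source problem of the stochastic fractional Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R11, 78A46.}
\keywords{fractional Helmholtz equation, inverse source problem, white noise, increasing stability}

\begin{document}

\begin{abstract}
This paper deals with the recovery of the variance of a white noise source in the fractional Helmholtz equation from multifrequency exterior correlations. Qiu, Xu, and Zhao proved an increasing stability estimate for this problem, for every order $0<\alpha<1$, by means of geometric optics, resolvent estimates, the X-ray transform, and harmonic measure. We prove the same estimate from Parseval's identity on the sphere and the three-lines theorem. The argument also shows that an $H^{1/2}$ bound on the variances suffices, and that an $H^s$ bound raises the exponent of the remainder from $2$ to $2s+1$.
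\end{abstract}

\maketitle

\section{Introduction}

Helmholtz equations of fractional order describe time-harmonic waves with nonlocal dispersion, for instance in fractional quantum mechanics \cite{Laskin} and in electrodynamics \cite{TT}. When such waves are generated by noise, the quantity to be recovered is the strength of the noise, and the natural data are correlations of the field.

We consider the outgoing solution of
\begin{equation}\label{model}
(-\Delta)^\alpha u-k^{2\alpha}u=\sigma\dot W\qquad\text{in }\R^3,
\end{equation}
where $0<\alpha<1$, $k>0$, and $\dot W$ is real spatial white noise. The amplitude $\sigma$ is real, smooth, and compactly supported in the ball $B_r=\{|x|<r\}$. The inverse problem asks for $\rho=\sigma^2$, given $\mathbb E[u(x,k)u(z,k)]$ for $x$ in a shell around $B_r$, $z$ on a larger sphere, and $k$ in a band $[K_0,K]$.

For the classical Helmholtz equation, white noise sources were studied in \cite{BCL}, and stability from correlations at one frequency was obtained in \cite{LLiang,LLW,MH}. For the fractional equation, the outgoing Green function was computed in \cite{LL,ZCV}, and \cite{LL} proves uniqueness for a class of random sources from far-field data. The first stability result for \eqref{model} is due to Qiu, Xu, and Zhao \cite[Theorem 3.5]{QXZ}. It bounds the $H^{-1/2}$ distance between two variances by the data discrepancy plus a logarithmic remainder that decreases with $K$. The same authors later treated inhomogeneous media at a single frequency \cite{QXZ2} and the inverse potential problem \cite{QXZ3}.

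To our knowledge, the proof in \cite{QXZ} is the only one available. It constructs a geometric optics expansion of the data, controls the error by a cutoff resolvent estimate and nonstationary phase, and recovers the variance from its X-ray transform. It then continues the data to higher frequencies, using a Green potential to bound the harmonic measure of a slit.

We give a proof that needs none of these tools. The leading part of the correlation is an outgoing Helmholtz wave in each of its two variables. The $L^2$ norm of such a wave on a sphere bounds that of its far-field pattern, with a constant independent of $k$. Used once in each variable, this inequality bounds $\widehat\rho(k\theta+k\omega)$ in $L^2(\Sph\times\Sph)$. Since $\theta+\omega$ is distributed with density $2\pi/|\xi|$ on $B_2$, we obtain the $H^{-1/2}$ norm of the low frequencies of $\rho$ without any asymptotic expansion. The continuation in $k$ then follows from the three-lines theorem after one substitution.

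The ingredients are classical. Reading a Fourier transform on the ball of radius $2k$ from pairs of directions is the basis of the Born approximation. It is used for high-frequency stability in \cite{ABDG,KSZ} and for random sources in \cite{LLiang,LLW}. The passage from near field to far field by spherical harmonics is standard \cite{CK}, and the density of $\theta+\omega$ can be found in \cite{Foschi}. The scheme of continuation, with an exponential weight and a frequency of size $K^{2/3}|\ln\varepsilon|^{1/3}$, is due to Cheng, Isakov, and Lu \cite{CIL} and is also followed in \cite{QXZ}. Our contribution is to observe that these facts suffice, and that they give a smaller remainder. No result of \cite{QXZ} is used, and its theorems on the direct problem and on single-frequency uniqueness are not revisited.

Section \ref{dp} recalls the Green function and defines the data. Section \ref{ip} proves the stability estimate and its improvement, and Section \ref{conc} concludes. For completeness, the Appendix verifies two known formulas used in the proof.

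\section{Direct problem}\label{dp}

We write $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$ and
\[
\|g\|_{H^t}^2=(2\pi)^{-3}\int_{\R^3}(1+|\xi|^2)^t|\widehat g(\xi)|^2\,d\xi .
\]
Functions on $B_r$ are extended by zero. The outgoing Green function $G_k$ is the inverse Fourier transform of $(|\xi|^{2\alpha}-k^{2\alpha}-i0)^{-1}$, and its classical counterpart is $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. The fractional resolvent formula \cite[(5.28)]{MS} gives, for $x\ne0$,
\begin{equation}\label{green}
G_k(x)=\frac{k^{2-2\alpha}}{4\pi\alpha|x|}\,\psi(k|x|),\qquad \psi(w)=e^{iw}+\mu(w),
\end{equation}
where
\[
\mu(w)=\frac{2\alpha\sin\pi\alpha}{\pi}\int_0^\infty
\frac{\tau^{1+2\alpha}e^{-w\tau}}{(\tau^{2\alpha}-\cos\pi\alpha)^2+\sin^2\pi\alpha}\,d\tau ;
\]
see Appendix \ref{app:green}. The denominator is at least $\sin^2\pi\alpha$. Hence $\mu$ is holomorphic for $\Re w>0$, and
\begin{equation}\label{mu}
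|\mu(w)|\le C_\alpha(\Re w)^{-2-2\alpha}.
\end{equation}

The outgoing solution of \eqref{model} is $u=G_k*(\sigma\dot W)$. Outside $\overline B_r$ it is the Wiener integral $\int G_k(x-y)\sigma(y)\,dW_y$. By the It\^o isometry, the data are
\begin{equation}\label{data}
\cD_\rho(x,z;k)=\mathbb E[u(x,k)u(z,k)]=\int_{B_r}G_k(x-y)G_k(z-y)\rho(y)\,dy
\end{equation}
for $|x|,|z|>r$. The last integral defines $\cD_g$, linearly in $g$, for every $g\in L^2(B_r)$.

\section{Inverse random source problem}\label{ip}

We adopt the setting of \cite{QXZ}. Fix $0<\alpha<1$, radii $0<r<r_1<R$, frequencies $0<K_0<K_*$ with $K_*>1$, an integer $s\ge4$, and $F>0$. Set
\begin{gather*}
\mathcal C_F=\{v\in W^{s,\infty}(\R^3):\|v\|_{W^{s,\infty}}\le F,\ \operatorname{supp}v\subset\subset B_r\},\\
Y=L^2\big((B_{r_1}\setminus\overline B_r)\times\partial B_R\big),
\end{gather*}
where spheres carry surface measure. The letter $C$ denotes constants that depend only on these fixed parameters.

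We shall use only the outer half of the shell. Let $r_2=(r+r_1)/2$ and
\[
Z=L^2\big((B_{r_1}\setminus\overline B_{r_2})\times\partial B_R\big),\qquad\text{so that}\quad\|\cdot\|_Z\le\|\cdot\|_Y .
\]
For $(x,z)$ in this smaller set and $y\in B_r$,
\begin{equation}\label{dist}
r_2-r\le|x-y|,\,|z-y|\le R+r .
\end{equation}
For $g\in L^2(B_r)$ and $\Re\zeta>0$, define
\begin{equation}\label{N}
\cN_g(x,z;\zeta)=\frac{\zeta}{(4\pi\alpha)^2}\int_{B_r}
\frac{\psi(\zeta|x-y|)\,\psi(\zeta|z-y|)}{|x-y|\,|z-y|}\,g(y)\,dy .
\end{equation}
By \eqref{green} and \eqref{data}, $\cN_g(k)=k^{4\alpha-3}\cD_g(k)$ for $k>0$. We compare this with the classical correlation
\[
V_g(x,z;k)=\int_{B_r}\Phi_k(x-y)\Phi_k(z-y)g(y)\,dy .
\]

The first lemma rests on three standard facts. Let $Y_n^m$ be orthonormal spherical harmonics, and let $j_n$ and $h_n$ be the spherical Bessel function and the spherical Hankel function of the first kind. For $\theta\in\Sph$ and $a>r$, uniformly in $\theta$ and $y\in B_r$,
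\begin{align}
\Phi_k(a\theta-y)&=ik\sum_{n,m}h_n(ka)\,j_n(k|y|)\,\overline{Y_n^m(y/|y|)}\,Y_n^m(\theta),\label{add}\\
e^{-ik\theta\cdot y}&=4\pi\sum_{n,m}(-i)^n\,j_n(k|y|)\,\overline{Y_n^m(y/|y|)}\,Y_n^m(\theta);\label{ja}
\end{align}
see \cite[Section 2.4]{CK}. Moreover,
\begin{equation}\label{hankel}
|t\,h_n(t)|\ge1,\qquad t>0,\quad n\ge0,
\end{equation}
because $|t\,h_n(t)|^2$ is a polynomial in $t^{-2}$ with nonnegative coefficients and constant term one; see \cite[\S10.49(iv)]{NIST} or Appendix \ref{app:hankel}.

\begin{lemma}\label{lem:spheres}
For $a,b>r$, $k>0$, and $g\in L^2(B_r)$,
\[
(2\pi)^{-3}\int_{|\xi|<2k}\frac{|\widehat g(\xi)|^2}{|\xi|}\,d\xi
\le16\,k^2\,\|V_g(k)\|^2_{L^2(\partial B_a\times\partial B_b)} .
\]
\end{lemma}

\begin{proof}
For $f\in L^2(B_r)$, put $f_{nm}=\int j_n(k|y|)\overline{Y_n^m(y/|y|)}f(y)\,dy$. Parseval's identity on $\Sph$ and \eqref{add}--\eqref{hankel} give
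\begin{equation}\label{nearfar}
\begin{split}
\int_{\Sph}|\widehat f(k\theta)|^2\,d\theta=(4\pi)^2\sum_{n,m}|f_{nm}|^2
&\le(4\pi)^2\sum_{n,m}|ka\,h_n(ka)|^2|f_{nm}|^2\\
&=(4\pi)^2\|\Phi_k*f\|_{L^2(\partial B_a)}^2 .
\end{split}
\end{equation}
Let $U(\theta,z)=\int e^{-ik\theta\cdot y}\Phi_k(z-y)g(y)\,dy$. Apply \eqref{nearfar} on $\partial B_b$ to $f(y)=e^{-ik\theta\cdot y}g(y)$ and integrate in $\theta$. Then apply it on $\partial B_a$ to $f(y)=\Phi_k(z-y)g(y)$ and integrate in $z\in\partial B_b$. This yields
\begin{equation}\label{twice}
\begin{split}
\int_{\Sph}\int_{\Sph}|\widehat g(k\theta+k\omega)|^2\,d\omega\,d\theta
&\le(4\pi)^2\|U\|^2_{L^2(\Sph\times\partial B_b)}\\
&\le(4\pi)^4\|V_g(k)\|^2_{L^2(\partial B_a\times\partial B_b)} .
\end{split}
\end{equation}

Under $d\omega\,d\theta$, the product $\theta\cdot\omega$ has constant density $8\pi^2$ on $[-1,1]$. Thus $t=|\theta+\omega|=(2+2\theta\cdot\omega)^{1/2}$ has density $8\pi^2t$ on $[0,2]$. By rotation invariance, $\theta+\omega$ has density $8\pi^2t/(4\pi t^2)=2\pi/t$ at a point of $B_2$ of length $t$. The left side of \eqref{twice} therefore equals $2\pi k^{-2}\int_{|\xi|<2k}|\xi|^{-1}|\widehat g(\xi)|^2\,d\xi$.
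\end{proof}

The estimate at a single frequency follows at once.

\begin{lemma}\label{lem:high}
If $g\in H^s(\R^3)$ vanishes outside $B_r$ and $k\ge1$, then
\begin{equation}\label{high}
\|g\|_{H^{-1/2}}\le C\|\cN_g(k)\|_Z+Ck^{-1-2\alpha}\|g\|_{L^2}+k^{-s-1/2}\|g\|_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
Take $b=R$ in Lemma \ref{lem:spheres} and average over $a\in(r_2,r_1)$. The frequencies $|\xi|\ge2k$ contribute at most $k^{-2s-1}\|g\|_{H^s}^2$ to $\|g\|_{H^{-1/2}}^2$, so
\[
\|g\|_{H^{-1/2}}\le C\|kV_g(k)\|_Z+k^{-s-1/2}\|g\|_{H^s}.
\]
Replacing $\psi(w)$ by $e^{iw}$ in \eqref{N} turns $\cN_g(k)$ into $\alpha^{-2}kV_g(k)$. By \eqref{mu} and \eqref{dist}, this changes the product of the two factors $\psi$ by at most $Ck^{-2-2\alpha}$. Hence $\|kV_g(k)-\alpha^2\cN_g(k)\|_Z\le Ck^{-1-2\alpha}\|g\|_{L^2}$.
\end{proof}

To reach frequencies above $K$, we use a variant of \cite[Lemma 2.2]{CIL} on the region
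\[
\cH=\{\zeta\in\mathbb C:\Re\zeta>0,\ \Re(\zeta^2)>K_0^2\}.
\]
Every $\zeta\in\cH$ satisfies $\Re\zeta>K_0$ and $|\Im\zeta|<\Re\zeta$.

\begin{lemma}\label{lem:cont}
Let $K\ge K_*$ and $0<\varepsilon<1$. If $p$ is holomorphic in $\cH$, with $|p|\le1$ in $\cH$ and $|p|\le\varepsilon$ on $(K_0,K]$, then
\[
|p(k)|\le\varepsilon^{\,cK^2/k^2}\quad\text{for }k>K,\qquad c=\frac1\pi\Big(1-\frac{K_0^2}{K_*^2}\Big).
\]
\end{lemma}

\begin{proof}
In the strip $0<\Re v<\pi$ we have $\Re\sin v>0$. With the principal square root,
\[
\zeta(v)=\Big(K_0^2+\frac{K^2-K_0^2}{\sin v}\Big)^{1/2}
\]
therefore maps this strip holomorphically into $\cH$. On the line $\Re v=\pi/2$ we have $\sin v=\cosh\Im v\ge1$, so $\zeta(v)\in(K_0,K]$. Also $k=\zeta(v_0)$, where $v_0\in(0,\pi/2)$ satisfies
\[
v_0\ge\sin v_0=\frac{K^2-K_0^2}{k^2-K_0^2}\ge\pi c\,\frac{K^2}{k^2}.
\]
Hadamard's three-lines theorem \cite[Theorem 12.8]{Rudin}, applied to $p\circ\zeta$ on $v_0/2\le\Re v\le\pi/2$, gives $|p(k)|\le\varepsilon^{v_0/(\pi-v_0)}\le\varepsilon^{v_0/\pi}$.
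\end{proof}

We can now prove the theorem of Qiu, Xu, and Zhao.

\begin{theorem}[{\cite[Theorem 3.5]{QXZ}}]\label{main}
Suppose that $\rho_1=\sigma_1^2$ and $\rho_2=\sigma_2^2$ belong to $\mathcal C_F$, that $K\ge K_*$, and that
\[
\varepsilon=\sup_{K_0\le k\le K}\big\|k^{4\alpha-3}\big(\cD_{\rho_1}(k)-\cD_{\rho_2}(k)\big)\big\|_Y
\]
lies in $(0,e^{-1})$. Then
\begin{equation}\label{stab}
\|\rho_1-\rho_2\|_{H^{-1/2}}^2\le C\Big(\varepsilon^2+\min\big\{K^{-2},\,K^{-4/3}|\ln\varepsilon|^{-2/3}\big\}\Big),
\end{equation}
where $C$ depends only on $\alpha,F,s,r,r_1,R,K_0,K_*$.
\end{theorem}

\begin{proof}
Put $g=\rho_1-\rho_2$, so that $\|g\|_{H^s}\le C$. With
\[
E=|\ln\varepsilon|,\qquad\Lambda=\max\{K,(K^2E)^{1/3}\},
\]
the minimum in \eqref{stab} is $\Lambda^{-2}$.

For $\zeta\in\cH$, \eqref{mu} and \eqref{dist} bound each factor $\psi$ in \eqref{N} by $Ce^{(R+r)\Re\zeta}$. Moreover, $|\zeta|\le2\Re\zeta\le Ce^{2(R-r)\Re\zeta}$. Hence there is $M\ge1$, depending only on the fixed parameters, such that
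\[
\|\cN_g(\zeta)\|_Z\le Me^{4R\Re\zeta},\qquad\zeta\in\cH .
\]
For a unit vector $\phi\in Z$, let $p(\zeta)=M^{-1}e^{-4R\zeta}(\cN_g(\zeta),\phi)_Z$. This function is holomorphic in $\cH$, because the kernel in \eqref{N} is holomorphic in $\zeta$ and bounded locally uniformly in $\zeta$. It satisfies $|p|\le1$ in $\cH$ and $|p|\le\varepsilon$ on $(K_0,K]$. Applying Lemma \ref{lem:cont} and taking the supremum over $\phi$, we obtain
\begin{equation}\label{continued}
\|\cN_g(k)\|_Z\le M\exp\big(4Rk-cK^2E/k^2\big),\qquad k>K.
\end{equation}

Define $\eta\in(0,1)$ by $\eta^3=c/(4R+1)$, and choose
\[
k=\max\{K,\eta(K^2E)^{1/3}\}.
\]
If $k=K$, then $\|\cN_g(k)\|_Z\le\varepsilon$. Otherwise $cK^2E=(4R+1)k^3$, and the exponent in \eqref{continued} equals $-k$. In both cases,
\begin{equation}\label{choice}
k\ge\max\{1,\eta\Lambda\}\qquad\text{and}\qquad\|\cN_g(k)\|_Z\le\varepsilon+Me^{-k}.
\end{equation}
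Lemma \ref{lem:high} at this frequency gives
\[
\|g\|_{H^{-1/2}}\le C(\varepsilon+e^{-k}+k^{-1})\le C(\varepsilon+\Lambda^{-1}),
\]
which is \eqref{stab}.
\end{proof}

\begin{remark}
The proof uses the a priori class only through a bound on $\|\rho_1-\rho_2\|_{H^{1/2}}$. It also applies when $x$ ranges over a single sphere $\partial B_a$ with $r<a\le R$. One takes $Y=Z=L^2(\partial B_a\times\partial B_R)$, replaces $r_2$ by $a$ in \eqref{dist}, and omits the average in Lemma \ref{lem:high}.
\end{remark}

Additional smoothness improves the remainder.

\begin{corollary}\label{cor}
In Theorem \ref{main}, let $s$ be any positive real number, and replace the hypothesis $\rho_j\in\mathcal C_F$ by $\|\rho_1-\rho_2\|_{H^s}\le F$, both variances being supported in $B_r$. Then, with $\Lambda=\max\{K,K^{2/3}|\ln\varepsilon|^{1/3}\}$,
\begin{align*}
\|\rho_1-\rho_2\|_{H^{-1/2}}^2&\le C\big(\varepsilon^2+\Lambda^{-2s-1}\big),\\
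\|\rho_1-\rho_2\|_{L^2}^2&\le C\big(\varepsilon^2+\Lambda^{-2s-1}\big)^{\frac{2s}{2s+1}}.
\end{align*}
\end{corollary}

\begin{proof}
Let $g=\rho_1-\rho_2$. The proofs of \eqref{high} and \eqref{choice} remain valid. Splitting the Fourier integral at $1+|\xi|^2=k^2$ gives $\|g\|_{L^2}\le k^{1/2}\|g\|_{H^{-1/2}}+k^{-s}F$. So the middle term in \eqref{high} is at most $Ck^{-1/2}\|g\|_{H^{-1/2}}+Ck^{-s-1}$. For $k$ above a fixed constant $k_1$, the first of these terms can be absorbed on the left, which leaves
\[
\|g\|_{H^{-1/2}}\le C\big(\|\cN_g(k)\|_Z+k^{-s-1/2}\big).
\]
The same inequality holds for $1\le k\le k_1$, since $\|g\|_{H^{-1/2}}\le F$. Choosing $k$ as in \eqref{choice} proves the first estimate. The second follows from the interpolation inequality $\|g\|_{L^2}^{2s+1}\le\|g\|_{H^{-1/2}}^{2s}\|g\|_{H^s}$.
\end{proof}

\section{Conclusion}\label{conc}

The increasing stability estimate of \cite{QXZ} follows from the near-field to far-field inequality \eqref{nearfar}, applied twice, and from the three-lines theorem. The density of the sum of two unit vectors accounts for both the $H^{-1/2}$ norm and the weight $k^{4\alpha-3}$. The fractional order enters only through that weight and the bound \eqref{mu}. For the class $\mathcal C_F$, where $s\ge4$, the same argument reduces the remainder from $\Lambda^{-2}$ to at most $\Lambda^{-9}$.

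\appendix
\section{Proofs of \texorpdfstring{\eqref{green} and \eqref{hankel}}{two classical formulas}}

\subsection{Proof of \texorpdfstring{\eqref{green}}{the Green function formula}}\label{app:green}

Let $\lambda^{2\alpha}=k^{2\alpha}+i\delta$ with $\delta>0$ small, so that $\lambda$ is close to $k$ and lies in the first quadrant. On $\mathbb C\setminus(-\infty,0]$, the function $(t^\alpha-\lambda^{2\alpha})^{-1}$ has a single pole, at $t=\lambda^2$, with residue $\lambda^{2-2\alpha}/\alpha$. It is bounded near $0$ and tends to zero at infinity. Cauchy's formula on a keyhole contour gives, for $t>0$,
\[
\frac1{t^\alpha-\lambda^{2\alpha}}=\frac{\lambda^{2-2\alpha}}{\alpha(t-\lambda^2)}
+\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{\gamma^\alpha\,d\gamma}{(t+\gamma)P_\lambda(\gamma)},
\]
where $P_\lambda(\gamma)=(\gamma^\alpha e^{i\pi\alpha}-\lambda^{2\alpha})(\gamma^\alpha e^{-i\pi\alpha}-\lambda^{2\alpha})$. Put $t=|\xi|^2$. The inverse Fourier transforms of $(|\xi|^2-\lambda^2)^{-1}$ and $(|\xi|^2+\gamma)^{-1}$ are $\Phi_\lambda$ and $e^{-\sqrt\gamma|x|}/(4\pi|x|)$, and the latter has $L^1$ norm $1/\gamma$. Also $|P_\lambda(\gamma)|\ge c_{\alpha,k}(1+\gamma^{2\alpha})$ uniformly for small $\delta$. We may therefore invert the transform under the integral and let $\delta\downarrow0$:
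\[
G_k(x)=\frac{k^{2-2\alpha}}{\alpha}\Phi_k(x)+\frac{\sin\pi\alpha}{4\pi^2|x|}\int_0^\infty\frac{\gamma^\alpha e^{-\sqrt\gamma|x|}}{P_k(\gamma)}\,d\gamma .
\]
The substitution $\gamma=k^2\tau^2$ gives \eqref{green}.

\subsection{Proof of \texorpdfstring{\eqref{hankel}}{the Hankel function bound}}\label{app:hankel}

The function $w(t)=t\,h_n(t)$ is $e^{it}$ times a polynomial of degree $n$ in $1/t$ whose constant term has modulus one. It solves $w''+qw=0$ with $q=1-n(n+1)t^{-2}$. Hence $m=|w|^2=\sum_{j=0}^{2n}c_jt^{-j}$ has $c_0=1$ and solves $m'''+4qm'+2q'm=0$. Comparing coefficients gives $c_1=0$ and
\[
4(j+2)\,c_{j+2}=(j+1)\big(2n(2n+2)-j(j+2)\big)c_j .
\]
Thus the odd coefficients vanish, the even ones are nonnegative, and $m\ge1$.

\end{document}
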